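\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the Wu--Xiao theorem]{A short proof of the Wu--Xiao theorem on spectral infinite convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Xiao determined which infinite convolutions $\mu_\sigma$ built from finitely many pairs $(b_k,\{0,1,\dots,p_k-1\}t_k)$, subject to a coprimality condition, are spectral measures. We give a short, self-contained proof of their theorem in full generality. Both necessary conditions come from one statement about two arithmetic progressions, proved by a random selection. Sufficiency rests on one induction that locates the integral periodic zeros of all the measures involved. No result from the theory of spectral measures is assumed.
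\end{abstract}

\maketitle

\section{\bf Introduction}

Write $e(x)=e^{2\pi ix}$, and let $\mu$ be a Borel probability measure on $\R$. A countable set $\Lambda\subset\R$ is \emph{orthogonal} for $\mu$ if the functions $e(\lambda x)$, $\lambda\in\Lambda$, are orthonormal in $L^2(\mu)$. If they form an orthonormal basis, then $\Lambda$ is a \emph{spectrum} and $\mu$ is a \emph{spectral measure}. The model case is normalized Lebesgue measure on an interval of length $t$, with spectrum $\frac1t\Z$.

The subject goes back to Fuglede \cite{F}, who conjectured that Lebesgue measure on a set is spectral exactly when the set tiles by translations. Jorgensen and Pedersen \cite{JP} found the first singular continuous spectral measure, and Strichartz \cite{S} began the study of spectral Moran measures
\[
\delta_{b_1^{-1}D_1}*\delta_{(b_1b_2)^{-1}D_2}*\delta_{(b_1b_2b_3)^{-1}D_3}*\cdots,
\]
where $\delta_D$ is the uniform probability measure on a finite set $D$. Put $[p]=\{0,1,\dots,p-1\}$. For consecutive digits the answer is the following. An and He proved sufficiency, Deng and Li proved necessity for bounded $p_n$, and An, Li and Zhang removed the boundedness.

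\begin{thm}[\cite{AH,DL,ALZ}]\label{thm:consecutive}
For integers $b_n,p_n\ge2$ and $D_n=[p_n]$, the Moran measure above is spectral exactly when $p_n\mid b_n$ for every $n\ge2$.
\end{thm}

Wu and Xiao \cite{WX} allowed the digit sets to be arithmetic progressions. Fix $m\ge1$ and integers $b_k,p_k,t_k$ $(1\le k\le m)$ with $|b_k|\ge2$, $p_k\ge2$, $t_k\ne0$ and
\begin{equation}\label{eq:coprime}
\gcd(p_k,t_j)=1\ \text{ for all } j,k,\qquad \gcd(t_j,t_k)=1\ \text{ for } j\ne k.
\end{equation}
Let $D_k=t_k[p_k]$. To a word $\sigma=(\sigma_n)_{n\ge1}$ in $\Sigma=\{1,\dots,m\}^{\N}$ attach the measure
\[
\mu_\sigma=\delta_{b_{\sigma_1}^{-1}D_{\sigma_1}}*\delta_{(b_{\sigma_1}b_{\sigma_2})^{-1}D_{\sigma_2}}*\cdots .
\]
Call a letter $j$ \emph{exceptional} if $|b_j|=p_j$ and $|t_j|\ne1$. For $l\ge1$, let $\Pi_l$ be the set of words $\sigma_1\cdots\sigma_lj^\infty$ with $j$ exceptional and $\sigma_l\neq j$.

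\begin{thm}[Wu and Xiao {\cite[Theorem 1.2]{WX}}]\label{thm:main}
Assume \eqref{eq:coprime}, and let $\sigma\in\Sigma$. Then $\mu_\sigma$ is spectral if and only if both of the following hold:
\begin{enumerate}[\rm(i)]
\item $p_{\sigma_n}\mid b_{\sigma_n}$ for every $n\ge2$;
\item $\sigma\notin\Pi_l$ for every $l\ge1$.
\end{enumerate}
\end{thm}

A two-letter case had been settled by Li, Miao and Wang \cite{LMW}. The only proof of Theorem \ref{thm:main} that we know of is the one in \cite{WX}. For necessity, it decomposes a spectrum into residue classes and shows that every tail of $\mu_\sigma$ is spectral, using a lemma from \cite{DL} and the criterion of \cite{JP} with analytic continuation. It then obtains (i) from congruences, and (ii) separately from the uniqueness of the spectrum of an interval. For sufficiency, it quotes from \cite{LMW} a spectrality theorem and two tests for the absence of integral periodic zeros, proves a third test, and divides the words into cases according to how their letters recur.

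The purpose of this paper is to give a simpler proof that relies on none of these results. Conditions (i) and (ii) are both instances of the next theorem. Here $\mathcal Z(\widehat\mu)$ is the set of real zeros of $\widehat\mu(x)=\int e(xy)\,d\mu(y)$.

\begin{thm}\label{thm:two}
Let $p,q\ge2$ and $a,c\ne0$ be integers, let $\rho$ be a Borel probability measure on $\R$, and let
\[
\mu=\delta_{a[p]}*\delta_{c[q]}*\rho .
\]
Suppose that $\mathcal Z(\widehat\mu)\subset\frac1N\Z$ for some integer $N\ge1$. If $\mu$ is spectral, then $p\mid c$ or $q\mid a$.
\end{thm}

Since $\rho$ absorbs all the other factors, we never need to know that a tail is spectral. For sufficiency, the single induction in Proposition \ref{prop:zeros} replaces the three tests and the analysis of recurring letters. A spectrum is then constructed directly.

\begin{rem}
Several ideas below are borrowed.

Keeping one subclass from each residue class of a spectrum, and comparing Bessel's inequality with Parseval's identity, is the method of \cite{DL} and \cite[Proposition 3.1]{WX}. Zhou \cite{Z} has recently given it a general and streamlined form. What we add is to select for two factors at once, at random, and to observe that the selection can be made empty.

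Deducing completeness from a lower bound on the Fourier transforms of the tails is due to Strichartz \cite{S}. Dutkay, Haussermann and Lai \cite{DHL} obtained such bounds by excluding periodic zeros and shifting frequencies, and proved completeness by testing on step functions. Their scheme was carried over to infinite convolutions in \cite{AFL,LMW}, under the name of equi-positivity. Our construction of the spectrum is a condensed version of it. Passing a periodic zero to the next tail also comes from this line of work. What we add there is the inclusion \eqref{eq:group}.
\end{rem}

Section 2 fixes notation and records some elementary facts. Theorem \ref{thm:two} is proved in Section 3. Section 4 contains the proof of Theorem \ref{thm:main} and closes with an example.

\section{\bf Preliminaries}

A set $\Lambda$ is orthogonal for $\mu$ exactly when $\widehat\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. A translate of a spectrum is a spectrum, and a dilate of a spectral measure is spectral. Bessel's inequality and Parseval's identity for the constant function $1$ give
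\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda)|^2\le1\ \text{ if $\Lambda$ is orthogonal, with equality if $\Lambda$ is a spectrum.}
\end{equation}

Let $F_p(u)=\big|\frac1p\sum_{k\in[p]}e(ku)\big|^2$, so that $|\widehat{\delta}_{a[p]}(x)|^2=F_p(ax)$. This function has period $1$. By the geometric sum formula and by Parseval's identity on $\Z/p\Z$,
\begin{equation}\label{eq:F}
F_p(u)=0\iff u\in\tfrac1p\Z\setminus\Z,\qquad\qquad \sum_{\ell\in[p]}F_p\big(u+\tfrac{\ell}{p}\big)=1 .
\end{equation}

We regard $\mu_\sigma$ as the law of a random series. Let $\Omega=\prod_{n\ge1}[p_{\sigma_n}]$ carry the product of the uniform measures, and let $\xi_1,\xi_2,\dots$ be the coordinates. Put $B_0=1$, $X_0=0$ and
\[
B_n=b_{\sigma_1}\cdots b_{\sigma_n},\qquad X_n=\sum_{k=1}^n\frac{t_{\sigma_k}\xi_k}{B_k},\qquad X=\lim_{n\to\infty}X_n .
\]
Then $X$ has law $\mu_\sigma$, the variable $B_nX_n$ is integer-valued, and
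\begin{equation}\label{eq:tail}
|X-X_n|\le 2^{-n}\max_kp_k|t_k|.
\end{equation}
Let $S$ be the left shift on $\Sigma$. The variable $B_n(X-X_n)$ is independent of $\xi_1,\dots,\xi_n$ and has law $\mu_{S^n\sigma}$. We give $\Sigma$ the product topology, in which it is compact.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\rm(a)]
\item The function $(\sigma,x)\mapsto\widehat\mu_\sigma(x)$ is continuous on $\Sigma\times\R$.
\item $\mathcal Z(\widehat\mu_\sigma)\subset\bigcup_{n\ge1}\frac{B_n}{p_{\sigma_n}t_{\sigma_n}}\Z$.
\item If $|b_j|=p_j$, then $\mu_{j^\infty}$ is the uniform measure on an interval of length $|t_j|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\E\,e(xX_n)$ is continuous in $x$ and depends on only $n$ letters of $\sigma$. By \eqref{eq:tail} it tends to $\widehat\mu_\sigma(x)$, uniformly for $\sigma\in\Sigma$ and bounded $x$.

(b) By independence,
\begin{equation}\label{eq:product}
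|\widehat\mu_\sigma(x)|^2=|\widehat\mu_{S^n\sigma}(x/B_n)|^2\prod_{k=1}^nF_{p_{\sigma_k}}(t_{\sigma_k}x/B_k).
\end{equation}
The first factor equals $|\E\,e(x(X-X_n))|^2$, which is nonzero for large $n$. Now use \eqref{eq:F}.

(c) Let $p=p_j$. The base $p$ expansion $\sum_n\xi_np^{-n}$ is uniform on $[0,1]$. Replacing $\xi_n$ by $p-1-\xi_n$ for odd $n$ preserves its law and turns it into $\sum_n\xi_n(-p)^{-n}$ plus a constant. This covers both signs of $b_j$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:two}}

\begin{proof}[\bf Proof of Theorem \ref{thm:two}]
Let $\Lambda$ be a spectrum of $\mu$. Its differences lie in $\frac1N\Z$, so after a translation we may assume that $\Lambda\subset\sqrt2+\frac1N\Z$. Viewed in the circle $\R/\Z$, the sets $a\Lambda$ and $c\Lambda$ are then finite and consist of irrational points. Let $C_p$ and $C_q$ be the subgroups of the circle of orders $p$ and $q$.

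From each coset of $C_p$ that meets $a\Lambda$, pick one point at random, choosing $u$ with probability $F_p(u)$. By \eqref{eq:F}, these probabilities are positive and sum to $1$ on each coset. Let $U$ be the set of picked points. In the same way, use $F_q$ to pick a set $V$ with one point in each coset of $C_q$ that meets $c\Lambda$. Make all the choices independently. There are finitely many of them, so every outcome $(U,V)$ has positive probability. Put
\[
\Gamma=\{\lambda\in\Lambda:\ a\lambda\in U,\ c\lambda\in V\}.
\]

Let $\lambda,\lambda'\in\Gamma$ be distinct. The points $a\lambda$ and $a\lambda'$ of the circle either coincide or lie in different cosets of $C_p$, so $F_p(a(\lambda-\lambda'))\ne0$. Likewise $F_q(c(\lambda-\lambda'))\ne0$. Since $\widehat\mu(\lambda-\lambda')=0$, we get $\widehat\rho(\lambda-\lambda')=0$. Thus $\Gamma$ is orthogonal for $\rho$. As $\PP(\lambda\in\Gamma)=F_p(a\lambda)F_q(c\lambda)$, two applications of \eqref{eq:bessel} give
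\[
1=\sum_{\lambda\in\Lambda}F_p(a\lambda)F_q(c\lambda)\,|\widehat\rho(\lambda)|^2
=\E\sum_{\lambda\in\Gamma}|\widehat\rho(\lambda)|^2\le\PP(\Gamma\ne\emptyset).
\]
Hence $\Gamma$ is nonempty for every outcome.

Now suppose that $p\nmid c$ and $q\nmid a$. Multiplication by $c$ maps each coset of $C_p$ onto a coset of the nontrivial group $cC_p$. Such a coset consists of at least two equally spaced points, so it meets every half-open semicircle. We can therefore choose $U$ with $cU\subset[0,\frac12)$, and similarly $V$ with $aV\subset[\frac12,1)$. For $\lambda\in\Gamma$, the point $ac\lambda$ would lie in both semicircles. So $\Gamma$ is empty for this outcome, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}

Let $A=\{k:p_k\mid b_k\}$, and put $r_k=b_k/p_k\in\Z$ for $k\in A$. The \emph{integral periodic zero set} of $\mu_\omega$ is
\[
Z(\omega)=\{x\in\R:\ \widehat\mu_\omega(x+k)=0\text{ for all }k\in\Z\}.
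\]
It is invariant under integer translations. It contains no integer, because $\widehat\mu_\omega(0)=1$.

\begin{prop}\label{prop:zeros}
If $\omega\in A^{\N}$ and $Z(\omega)\ne\emptyset$, then $\omega=j^\infty$ for an exceptional letter $j$.
\end{prop}

\begin{proof}
We show by induction on $n\ge1$, for all $\omega\in A^\N$ at once, that
\begin{equation}\label{eq:group}
Z(\omega)\subset\frac{r_{\omega_1}\cdots r_{\omega_{n-1}}}{t_{\omega_n}}\,\Z .
\end{equation}
Let $x\in Z(\omega)$, and write $b,p,t,r$ for the data of the letter $\omega_1$. By \eqref{eq:product},
\begin{equation}\label{eq:step}
F_p(ty)\,|\widehat\mu_{S\omega}(y)|^2=|\widehat\mu_\omega(by)|^2=0\qquad\text{whenever } by\in x+\Z .
\end{equation}

Let $T=t_1\cdots t_m$. By Lemma \ref{lem:basic}(b), the zeros of $\widehat\mu_{S\omega}$ lie in $\frac1T\Z$. Since $p\mid b$ and $p\nmid T$, we have $\frac1b\notin\frac1T\Z$. So one of the two points $y=x/b$ and $y=(x+1)/b$ is not a zero of $\widehat\mu_{S\omega}$. For this point \eqref{eq:step} gives $ty\in\frac1p\Z$. Hence $tby\in\Z$, and so $tx\in\Z$. This is the case $n=1$.

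For the inductive step, use \eqref{eq:F} and $\gcd(p,t)=1$ to choose $\ell\in[p]$ such that $y=x/b+\ell/p$ satisfies $F_p(ty)\ne0$. For every $k\in\Z$ we have $b(y+k)\in x+\Z$ and $F_p(t(y+k))\ne0$. So \eqref{eq:step} gives $y+\Z\subset Z(S\omega)$. Therefore
\[
x/r=(p-1)y+(y-\ell)
\]
belongs to every additive group that contains $Z(S\omega)$. Thus \eqref{eq:group} for $S\omega$ and $n$ implies \eqref{eq:group} for $\omega$ and $n+1$.

Finally, take $x\in Z(\omega)$. By \eqref{eq:group}, $t_{\omega_n}x\in\Z$ for all $n$, while $x\notin\Z$. So the numbers $t_{\omega_n}$ have a common divisor greater than $1$, and \eqref{eq:coprime} forces $\omega=j^\infty$ with $|t_j|\ne1$. By \eqref{eq:group} again, the nonzero integer $t_jx$ is divisible by every power of $r_j$. Hence $|r_j|=1$.
\end{proof}

Let $K$ be the compact set of words in $A^\N$ that do not begin with $jj$ for any exceptional letter $j$.

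\begin{cor}\label{cor:uniform}
There is $\varepsilon\in(0,1)$ such that, for all $\omega\in K$ and $x\in\R$, some $k\in\Z$ satisfies $|\widehat\mu_\omega(x+k)|>\varepsilon$.
\end{cor}

\begin{proof}
For each $\varepsilon$, the pairs $(\omega,x)$ that admit such a $k$ form an open set, by Lemma \ref{lem:basic}(a). These sets grow as $\varepsilon$ decreases, and they cover $K\times[0,1]$ by Proposition \ref{prop:zeros}. By compactness one of them contains $K\times[0,1]$, and hence $K\times\R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\emph{Necessity.} Suppose that $\mu_\sigma$ is spectral. For each $n$, the law of $B_nX$ is spectral, and by Lemma \ref{lem:basic}(b) its Fourier zeros lie in $\frac1N\Z$ with $N=|B_n|\prod_{k=1}^mp_k|t_k|$. So Theorem \ref{thm:two} applies to it.

For $n\ge2$, the terms containing $\xi_{n-1}$ and $\xi_n$ contribute to this law the factor $\delta_{a[p]}*\delta_{c[q]}$ with
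\[
a=b_{\sigma_n}t_{\sigma_{n-1}},\quad p=p_{\sigma_{n-1}},\qquad c=t_{\sigma_n},\quad q=p_{\sigma_n}.
\]
By \eqref{eq:coprime} we have $p\nmid c$, so $q\mid a$. Since $q$ is coprime to $t_{\sigma_{n-1}}$, this proves (i).

Suppose that $\sigma=\sigma_1\cdots\sigma_lj^\infty\in\Pi_l$. The law of $B_lX$ has the factor $\delta_{D_{\sigma_l}}*\mu_{j^\infty}$. By Lemma \ref{lem:basic}(c), $\mu_{j^\infty}$ is the convolution of $\delta_{[\,|t_j|\,]}$ with the uniform measure on an interval of length $1$. So we may take
\[
a=t_{\sigma_l},\quad p=p_{\sigma_l},\qquad c=1,\quad q=|t_j|\ge2 .
\]
Theorem \ref{thm:two} gives $t_j\mid t_{\sigma_l}$, contrary to \eqref{eq:coprime}. This proves (ii).

\medskip
\emph{Sufficiency.} Assume (i) and (ii). By (i), $S^n\sigma\in A^\N$ for all $n\ge1$. If $S^n\sigma\notin K$ for all large $n$, then $\sigma$ ends in $j^\infty$ with $j$ exceptional. In that case $\sigma=j^\infty$ by (ii), and $\mu_\sigma$ is spectral by Lemma \ref{lem:basic}(c). We may therefore assume that $S^n\sigma\in K$ for infinitely many $n$.

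\smallskip
\textbf{Step 1. Finite bases.} Let $H_n\subset L^2(\Omega)$ be the space of functions of $\xi_1,\dots,\xi_n$. Call a finite set $L\subset\R$ an \emph{$n$-basis} if the functions $e(\lambda X_n)$, $\lambda\in L$, form an orthonormal basis of $H_n$. Thus $\{0\}$ is a $0$-basis. Since $B_nX_n$ is integer-valued, an $n$-basis remains one if each of its elements is moved by a multiple of $B_n$.

Every $(n-1)$-basis $L$ is contained in an $n$-basis, namely $L+\frac{B_n}{p}[p]$ with $p=p_{\sigma_n}$. Indeed, $\frac{B_n}{p}X_{n-1}$ is integer-valued, by (i) if $n\ge2$ and trivially if $n=1$. So for $\lambda\in L$ and $\ell\in[p]$, with $t=t_{\sigma_n}$,
\[
e\big((\lambda+\ell B_n/p)X_n\big)=e(\lambda X_{n-1})\cdot\big[\,e(\lambda t\xi_n/B_n)\,e(\ell t\xi_n/p)\,\big].
\]
For fixed $\lambda$, the $p$ functions of $\xi_n$ in brackets are orthonormal, because $\gcd(p,t)=1$. By independence, all the products are orthonormal, and their number is $p\dim H_{n-1}=\dim H_n$.

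\smallskip
\textbf{Step 2. The set $\Lambda$.} Take $\varepsilon$ from Corollary \ref{cor:uniform}, and put
\[
\varphi_n(\lambda)=\E\,e\big(\lambda(X-X_n)\big)=\widehat\mu_{S^n\sigma}(\lambda/B_n).
\]
Starting from $n_0=0$ and $\Lambda_0=\{0\}$, we construct integers $n_s>n_{s-1}$ and $n_s$-bases $\Lambda_s\supset\Lambda_{s-1}$ such that
\begin{equation}\label{eq:lower}
|\varphi_{n_s}(\lambda)|>\varepsilon\qquad\text{for all }\lambda\in\Lambda_s,\ s\ge1 .
\end{equation}
By \eqref{eq:tail}, $\varphi_n\to1$ pointwise. So we can choose $n_s>n_{s-1}$ with $S^{n_s}\sigma\in K$ and $|\varphi_{n_s}|>\varepsilon$ on the finite set $\Lambda_{s-1}$. Extend $\Lambda_{s-1}$ to an $n_s$-basis by Step 1. By Corollary \ref{cor:uniform}, each new element can be moved by a multiple of $B_{n_s}$ so that it satisfies \eqref{eq:lower}. The result is $\Lambda_s$. Let $\Lambda=\bigcup_s\Lambda_s$.

\smallskip
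\textbf{Step 3. $\Lambda$ is a spectrum.} By independence,
\begin{equation}\label{eq:inner}
\langle e(\lambda X),f\rangle=\varphi_n(\lambda)\,\langle e(\lambda X_n),f\rangle\qquad\text{for }f\in H_n,\ \lambda\in\R .
\end{equation}
Apply this with $n=n_s$ and $f=1$ to the difference of two distinct elements of $\Lambda_s$. It shows that the functions $e(\lambda X)$, $\lambda\in\Lambda$, are orthonormal. Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto their closed span. For $s\ge1$ and $f\in H_{n_s}$, \eqref{eq:lower} and \eqref{eq:inner} give
\[
\|Pf\|^2\ge\sum_{\lambda\in\Lambda_s}|\langle e(\lambda X),f\rangle|^2
\ge\varepsilon^2\sum_{\lambda\in\Lambda_s}|\langle e(\lambda X_{n_s}),f\rangle|^2=\varepsilon^2\|f\|^2 .
\]
The union of the spaces $H_{n_s}$ is dense in $L^2(\Omega)$, so $\|Pf\|\ge\varepsilon\|f\|$ for all $f$. Hence $\ker P=\{0\}$, and the functions $e(\lambda X)$ form an orthonormal basis of $L^2(\Omega)$. Since $g\mapsto g(X)$ is an isometry of $L^2(\mu_\sigma)$ into $L^2(\Omega)$, the set $\Lambda$ is a spectrum of $\mu_\sigma$.
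\end{proof}

\begin{rem}
In the proof of necessity, \eqref{eq:coprime} serves only to interpret the conclusion of Theorem \ref{thm:two}. For any Moran measure with $D_n=t_n[p_n]$ and $p_nt_n$ bounded, the first choice of $a,c,p,q$ shows that spectrality forces $p_{n-1}\mid t_n$ or $p_n\mid b_nt_{n-1}$. This is the divisibility statement of \cite[Theorem 1.4]{WX}. The second choice gives the implication (ii)$\Rightarrow$(i) of \cite[Theorem 1.6]{WX}.
\end{rem}

We finish by tracing the argument in a small case, which belongs to the family treated in \cite{LMW}.

\begin{exam}
Let $m=2$, $b_1=b_2=2$, $D_1=\{0,1\}$ and $D_2=\{0,3\}$. Only the letter $2$ is exceptional. For $\sigma=12^\infty$, the law of $2X$ is $\delta_{[2]}*\delta_{[3]}*\rho$, where $\rho$ is Lebesgue measure on $[0,1]$. Theorem \ref{thm:two} with $a=c=1$ shows that it is not spectral. If instead the letter $1$ occurs infinitely often in $\sigma$, then infinitely many shifts of $\sigma$ lie in $K$, however long the runs of the letter $2$ may be. Steps 1--3 then produce a spectrum contained in $\Z$.
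\end{exam}

\end{document}
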